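\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nb}{\bar n}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Heralded single photon source with superpolynomial\\
suppression of multi-photon emission}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We propose a heralded single photon source in which $2m$ photons from
parametric down-conversion interfere in a passive circuit monitored by
click detectors. One photon leaves the circuit, and its multi-photon
noise is of order $m$ in the pump power instead of order one, whatever
the collection and detection efficiencies. With $N$ pump windows per
output cycle, and for any single photon probability below the
collection efficiency, this gives $g^{(2)}(0)\le\exp[-c(\ln N)^2]$.
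With imperfect detectors, multiplexing alone cannot do better than
$1/N$, and we prove that no single-pass linear optical source can
improve on the new law except through the constant $c$. These results
are theoretical and assume matched modes and negligible dark counts.
\end{abstract}

\noindent\textit{OCIS codes:} 270.5290, 270.5585.
\bigskip

Pulses containing more than one photon leak information in quantum key
distribution~\cite{lutk} and cause errors in photonic
computation~\cite{psi}. A single photon source is therefore judged on
two figures of merit: the probability $P_1$ of delivering exactly one
photon, and $g^{(2)}(0)=\av{n(n-1)}/\av{n}^2$, written $g$ below.

Heralded single photon sources (HSPS) use one photon of a parametric
down-conversion (PDC) pair to announce the other~\cite{hong}. With a
lithium niobate waveguide, Alibart, Ostrowsky, Baldi and Tanzilli
obtained $P_1=0.37$ and $g=0.08$, and their model shows that $g$ is
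essentially proportional to the mean number of pairs per
time-window~\cite{alibart}. A weaker pump thus improves $g$ only at a
proportional cost in rate. Multiplexing recovers the rate by selecting
one heralded photon among $N$ windows~\cite{migdall,pittman,review}.
It has given $P_1=0.667$ with $g=0.27$~\cite{kaneda}, and a weakly
pumped integrated source has recently reached
$g=3.6\cdot10^{-4}$~\cite{yang}. The trade-off nevertheless remains
linear. A perfect photon-number-resolving trigger would remove
it~\cite{christ}, but a lossy one only changes its
slope~\cite{lamberty}.

Other remedies need resources that a PDC source lacks. Photon blockade
requires a nonlinearity at the single photon level~\cite{tang}.
Quantum scissors~\cite{pegg} and Fock state filters~\cite{sanaka} rely
on an ancilla that is already a good single photon. Linear optical
processing of several imperfect photons has mostly been studied for
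other defects: it cannot raise their
efficiency~\cite{berry04,berry10}, and it reduces their
distinguishability by a factor proportional to the number of photons
used~\cite{marshall,saied,somhorst}. Closest in spirit to our work,
Bartolucci \emph{et al.} use many-photon interference to cancel
detector errors to first order in entangled state
generators~\cite{psi}.

In this letter we show that the linear trade-off can be broken with
ordinary heralded photons, passive optics and inefficient click
detectors. We give a filter which cancels multi-photon emission to any
chosen order, although all the photons entering it are equally noisy.
We then show that the resulting dependence of $g$ on $N$ is optimal
within a broad class of sources. To our knowledge neither result was
known. No experiment or simulation is reported.

\begin{figure}[htb]
\[
\begin{array}{r}
m\text{ heralded photons}\to\boxed{\text{combiner}}\xrightarrow{\ A\ }\\[8pt]
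m\text{ heralded photons}\to\boxed{\text{combiner}}\xrightarrow{\ B\ }
\end{array}
\boxed{\begin{array}{c}\text{passive}\\ \text{circuit,}\\
\text{Eq.~(\ref{circuit})}\end{array}}
\begin{array}{l}
\xrightarrow{\ b\ }\text{output fiber}\\[8pt]
\xrightarrow{\ d_l\ }2m-1\text{ click detectors}
\end{array}
\]
\caption{The filter of order $m$. A coincidence of all its detectors
announces a photon in mode $b$.}\label{scheme}
\end{figure}

One cycle of the source consists of $N$ independent pump windows,
separated in time or in space. Unlike those of Ref.~\cite{alibart},
each window holds a single mode, as in a pulsed and spectrally
factorable source. It contains $n$ pairs with probability $(1-x)x^n$,
where $x=\nb/(1+\nb)$ and $\nb$ is the mean pair number. The signal
photons go to a trigger of overall efficiency $\eta_T$. The idler
photons are collected and routed with efficiency $\gamma$, and all
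further detectors have efficiency $\eta$. We take $0<\eta_T,\eta<1$
and $0<\gamma\le1$. The idler modes are identical and dark counts are
neglected. For a complete source, $P_1$ and $g$ are defined per cycle,
a failed cycle counting as vacuum. We omit the loss of the last output
switch, which does not affect $g$.

The filter is shown in FIG.~\ref{scheme}. It receives $2m$ heralded
idlers $a_1,\dots,a_{2m}$. Two symmetric combiners, whose other ports
are discarded, form the modes $A=(a_1+\dots+a_m)/\sqrt m$ and
$B=(a_{m+1}+\dots+a_{2m})/\sqrt m$. Let $z_1,\dots,z_{2m-1}$ be the
roots of
\begin{equation}\label{poly}
D(z)=\sum_{j=0}^{2m-1}(2j-2m+1)\,z^j .
\end{equation}
For a tap ratio $0<\delta\le1/2$, the output mode and the detected
modes are, up to vacuum terms,
\begin{equation}\label{circuit}
b=\sqrt{\frac{1-\delta}{2}}\,(A-B),\qquad
d_l=\sqrt{\frac{\delta}{2m}}\,(A-z_lB).
\end{equation}
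The filter succeeds when all $2m-1$ detectors click. Realizing a
two-mode polynomial through its linear factors is a known
technique~\cite{kok,fiurasek}. What is new here is the polynomial and
its use. In the complete source the heralded idlers are sent in groups
of $2m$ to identical filters, and a switch selects the output of the
first filter that succeeds.

We now state the figures of merit. Put $y=m^2\nb$ and
$\lambda=\gamma\eta\delta/15$. For every $m\ge1$ and $y\le1/200$, the
success probability $s$ of one filter and its output upon success
satisfy
\begin{equation}\label{filter}
s\ge 8m\lambda^{2m},\qquad
P_1\ge\gamma(1-\delta)(1-82y),\qquad
g\le(50\,\nb)^m .
\end{equation}
The detection efficiency enters only the first of these bounds.

For comparison, we call a source \emph{single-pass} if it works as
follows. Its $N$ windows have preset, possibly unequal, means
$\nb\le1$, and its triggers may resolve photon number. All the idlers,
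heralded or not, enter a passive network with any number of vacuum
inputs. This network includes the loss $\gamma$ and may depend on the
trigger record. At most $N$ of its output ports are set aside as
candidates. The others are attenuated by $\eta$ and then undergo an
arbitrary joint measurement, whose result selects one candidate or
none. Ordinary multiplexing and our source are both of this type.

Fix a target $0<P<\gamma$, which is the natural range since linear
optics cannot increase the efficiency of a source~\cite{berry10}. Let
$g_{\min}$ be the infimum of $g$ over single-pass sources with
$P_1\ge P$. Our main result is that, with $\delta=(1-P/\gamma)/3$ and
as $N\to\infty$,
\begin{equation}\label{main}
\frac{(\ln N)^2}{8\ln(1/\lambda)}-O(\ln N)\;\le\;
\ln\frac1{g_{\min}}\;\le\;
\frac{(\ln N)^2}{\ln(1/\eta)}+O(\ln N).
\end{equation}
Our source achieves the left-hand side. By contrast, a source that
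only routes one of its windows to the output obeys
\begin{equation}\label{routing}
\frac1g\le 2+\frac{N\eta_T}{4(1-\eta_T)},
\end{equation}
whatever its pump powers and switching rule. TABLE~\ref{compare}
summarizes the comparison.

\begin{table}[htb]
\centering
\caption{Scaling at fixed $P$, $\gamma$, $\eta_T$ and
$\eta$.}\label{compare}
\smallskip
\begin{tabular}{lll}
\hline
Source & $g$ with $N$ windows & Windows needed to reach $g$\\
\hline
Multiplexing alone~\cite{migdall,pittman,review} & $\Omega(1/N)$ & $\Omega(1/g)$\\
Filter, fixed $m$ & $O(N^{-m})$ & $O(g^{-1/m})$\\
Filter, $m\propto\ln N$ & $\exp[-\Theta((\ln N)^2)]$ & $\exp[\Theta(\sqrt{\ln(1/g)})]$\\
Best single-pass source & $\exp[-\Theta((\ln N)^2)]$ & $\exp[\Theta(\sqrt{\ln(1/g)})]$\\
\hline
\end{tabular}
\end{table}

We start the analysis with Eq.~(\ref{routing}). Write
$J\rho=a^\dagger\rho a$ for photon addition and $x'=(1-\eta_T)x$. When
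the trigger registers $k$ photons, the unnormalized idler state before
loss is
\begin{equation}\label{state}
\rho^{(k)}=(1-x)(\eta_Tx)^k\sum_{j\ge0}\binom{k+j}{j}x'^{\,j}
\ket{k+j}\bra{k+j}
=(1-x)(\eta_Tx)^k\,e^{x'J}\ket k\bra k .
\end{equation}
For $k=0$ it is thermal and $g=2$. For $k\ge2$ the general inequality
$g\ge1-1/\av n$ gives $g\ge1/2$. For $k=1$, setting $\nu=x'/(1-x')$,
\[
\frac1g=\frac{(1+2\nu)^2}{4\nu+6\nu^2}\le1+\frac1{4\nu},
\]
and this outcome has probability
$\eta_T\nb/(1+\eta_T\nb)^2\le\eta_T\nu/(1-\eta_T)$. Loss leaves $g$
unchanged. For a given record the selected window therefore has
$1/g\le2+\sum 1/(4\nu)$, the sum running over the windows with $k=1$.
By the Cauchy--Schwarz inequality, $1/g$ for a mixture is at most the
average of $1/g$ over its components, vacuum counting as zero.
Averaging over the records gives Eq.~(\ref{routing}).

Turning to the filter, we first check that Eq.~(\ref{circuit}) is a
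passive transformation. Up to a nonvanishing factor, $D(e^{i\phi})$ is
the derivative of $\sin(m\phi)/\sin(\phi/2)$, a function with $2m-1$
zeros in $0<\phi<2\pi$. Rolle's theorem gives $2m-2$ roots of $D$ on
the unit circle, and the last root is $z=1$. Moreover
$|\sum_lz_l|=|2m-3|/(2m-1)\le1$. For any input amplitudes $u,v$ we
thus have $\sum_l|u-z_lv|^2\le2m(|u|^2+|v|^2)$. The detectors receive
at most a fraction $\delta$ of the input power and the output at most
$1-\delta$. The transfer matrix is a contraction, so it is a block of
a unitary matrix and can be built from beam splitters and phase
shifters~\cite{reck}.

The filter rests on two identities. Including the detection
efficiency, and dropping vacuum terms since they do not contribute to
normally ordered averages,
\[
\prod_l\sqrt\eta\,d_l=\sqrt\Lambda\,\hat D,\qquad
\hat D=\sum_{j=0}^{2m-1}(2j-2m+1)A^jB^{2m-1-j},\qquad
\Lambda=\frac{(\eta\delta/2m)^{2m-1}}{(2m-1)^2}.
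\]
The coefficients of $D$ are linear in $j$, so their second differences
vanish except at the two ends. This gives the first identity:
\begin{equation}\label{gap}
\hat F\equiv(A-B)^2\hat D
=(2m-1)\left(A^{2m+1}-B^{2m+1}\right)
-(2m+1)\left(A^{2m}B-AB^{2m}\right).
\end{equation}
Two photons can therefore leave a successful filter only if one group
of $m$ inputs carried at least $2m$ photons, that is, $m$ unwanted
ones. Next, let $\ket\psi$ have one photon in each input. Only the
terms $j=m-1$ and $j=m$ of $\hat D$ act on it, which gives the second
identity:
\begin{equation}\label{last}
\hat D\ket\psi=\omega\,(B^\dagger-A^\dagger)\ket0,\qquad
\omega=m!^2/m^m .
\end{equation}
The remaining photon lies exactly in the mode that feeds the output.
The probability that $\ket\psi$ yields one count in each detector and
one output photon is $(1-\delta)Z$, with $Z=2\Lambda\omega^2$.

To include all photon numbers, we bound the factorial moments $f_k$ of
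one input, the averages of $n^{(k)}=n(n-1)\cdots(n-k+1)$. Let
$h(n)=1-(1-\eta_T)^n$ be the probability of a trigger click and
$\mathbb E$ the thermal average. For $n\ge1$, $h(n)/n$ is
nonincreasing and $n^{(k)}/n$ is nondecreasing. Chebyshev's sum
inequality with the weights $n^2x^n$ gives, before loss,
\[
\frac{f_k}{f_1}=\frac{\mathbb E[n^{(k)}h]}{\mathbb E[nh]}
\le\frac{\mathbb E[n^{(k)}n]}{\mathbb E[n^2]}
=k!\,\nb^{k-1}\frac{k+(k+1)\nb}{1+2\nb}\le k\,k!\,\nb^{k-1}.
\]
Loss multiplies $f_k$ by $\gamma^k$. At the filter input, with
$\mu=f_1\ge\gamma$, we thus have for $k\ge1$
\begin{equation}\label{moments}
f_k\le\mu\,k\,k!\,(\gamma\nb)^{k-1}\le k\,k!\,\mu^k\nb^{k-1}.
\end{equation}
The inputs are independent and diagonal in photon number. Writing
$[z^j]$ for the coefficient of $z^j$, the moments
$G_j=\av{A^{\dagger j}A^j}=\av{B^{\dagger j}B^j}$ satisfy
\[
G_j=\frac{j!^2}{m^j}\,[z^j]\Big(\sum_{k\ge0}\frac{f_kz^k}{k!^2}\Big)^m
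\le\frac{\mu^jj!^2}{m^j}\,[z^j]\big(1+ze^{\nb z}\big)^m
\le\frac{\mu^jj!^2}{m^j}\sum_{\substack{k,l\ge0\\ l-k=j-m}}
\frac{m^k(m\nb)^l}{k!\,l!}.
\]
In the last step $k$ counts the factors that contribute their constant
term. Using $(k+i)!\ge i!$ we find, for $i\ge0$ (and $i\le m$ in the
second bound),
\begin{equation}\label{G}
G_{m+i}\le\frac{\mu^{m+i}(m+i)!^2}{m^m}\,\frac{\nb^{\,i}}{i!}\,e^y,
\qquad
G_{m-i}\le\frac{\mu^{m-i}(m-i)!^2}{m^m}\,\frac{m^{2i}}{i!}\,e^y .
\end{equation}

We can now prove Eq.~(\ref{filter}). The indicator of a click is at
most the number of photons detected, so
$s\le\Lambda\av{\hat D^\dagger\hat D}$. Cross terms average to zero,
and Eq.~(\ref{G}) gives
\[
\av{\hat D^\dagger\hat D}
=2\sum_{i=0}^{m-1}(2i+1)^2G_{m+i}G_{m-1-i}
\le2\omega^2\mu^{2m-1}e^{2y}\sum_{i=0}^{m-1}
\frac{(2i+1)^2R_i^2\,y^i}{i!\,(i+1)!},
\]
where $R_i=\prod_{k=1}^i(m+k)/(m-k)$. At fixed $i$ this product is
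largest for $m=i+1$, so $R_i\le\binom{2i+1}{i}\le4^i$. Since
$(2i+1)^2/(i+1)!\le(9/2)^i$, the last sum is at most $e^{72y}$, and
\begin{equation}\label{supper}
s\le Z\mu^{2m-1}e^{74y}.
\end{equation}
Each input holds exactly one photon with probability at least
$f_1-f_2\ge\mu(1-4\nb)$. The probability $Q$ of a success with exactly
one output photon therefore obeys
\begin{equation}\label{Q}
Q\ge(1-\delta)Z\mu^{2m}(1-8y).
\end{equation}
As $P_1=Q/s$, Eqs.~(\ref{supper}) and (\ref{Q}) give the bound on
$P_1$. Stirling's inequality $m!\ge\sqrt{2\pi m}\,(m/e)^m$ gives
$Z\ge2m(\eta\delta/2e^2)^{2m-1}$. Together with $s\ge Q$, $2e^2<15$
and $\delta\le1/2$, this gives the bound on $s$.

The contribution $S_2$ of successful events to
$\av{b^{\dagger2}b^2}$ is likewise at most
$\Lambda(1-\delta)^2\av{\hat F^\dagger\hat F}/4$. From
Eqs.~(\ref{gap}) and (\ref{G}), and $(2m-1)^2\nb/(m+1)\le2y$,
\[
\av{\hat F^\dagger\hat F}
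=2(2m-1)^2G_{2m+1}+2(2m+1)^2\mu\,G_{2m}
\le\frac{2\mu^{2m+1}(2m+1)!^2}{m^m\,m!}\,\nb^m e^{3y}.
\]
Upon success the mean output photon number is at least $Q/s$, so
\begin{equation}\label{gbound}
g\le\frac{S_2\,s}{Q^2}\le C_m\,\nb^m\,\frac{e^{77y}}{(1-8y)^2},
\qquad C_m=\frac{m^m(2m+1)!^2}{4\,m!^5}.
\end{equation}
Stirling's inequality and $\binom{2m}{m}^2\le16^m/(\pi m)$ give
$C_m\le0.29\sqrt m\,(16e)^m$. For $y\le1/200$ the factor depending on
$y$ is below $1.6$. Hence
$g\le\frac12\sqrt m\,(44\nb)^m\le(50\nb)^m$, which completes the proof
of Eq.~(\ref{filter}).

In the complete source the number $X$ of heralds is binomial, with $N$
trials and probability $p=\eta_T\nb/(1+\eta_T\nb)\ge\eta_T\nb/2$.
Since $8m\lambda^{2m}\le s\le1$, the probability that no filter
succeeds is
\[
\big\langle(1-s)^{\lfloor X/2m\rfloor}\big\rangle
\le e\,\big\langle e^{-4\lambda^{2m}X}\big\rangle
\le\exp\!\left(1-N\eta_T\nb\lambda^{2m}\right).
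\]
It is at most $\delta$ for the pump setting
\begin{equation}\label{pump}
\nb=\frac{\ln(e/\delta)}{\eta_TN\lambda^{2m}} .
\end{equation}
Per cycle we then have $P_1\ge\gamma(1-\delta)^2(1-82y)$ and
$g\le2(50\nb)^m$. For fixed $m$ this is $g=O(N^{-m})$. For
$m=\lfloor\ln N/(4\ln(1/\lambda))\rfloor$ we have
$\lambda^{2m}\ge N^{-1/2}$, so $\nb=O(N^{-1/2})$ and $y\to0$. For
large $N$ it follows that $P_1\ge\gamma(1-3\delta)=P$ and
$\ln(1/g)\ge\frac m2\ln N-O(m)$. This is the left-hand inequality of
Eq.~(\ref{main}).

It remains to show that no single-pass source does essentially better.
The pairs missed by the triggers add photons to the idlers at random,
and we will see that cancelling $r$ such additions makes the success
probability exponentially small in $r$. We first isolate a noise
common to the inputs, much as Berry and Lvovsky isolate a common
loss~\cite{berry10}. Put
\[
\epsilon=(1-\eta_T)P/(4N),
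\]
and call a window strong if $x'\ge\epsilon$ and weak otherwise. For
each trigger record let $\rho$ be the unnormalized state of all the
idlers, and define a product operator $\sigma$ as follows. For a
strong window, replace $x'$ by $x'-\epsilon$ in Eq.~(\ref{state}). For
a weak window, keep only the vacuum term, which is zero unless $k=0$.
Then
\begin{equation}\label{dom}
\rho\ge\exp\Big(\epsilon\sum_{i\ \rm strong}J_i\Big)\sigma\ge\sigma\ge0 .
\end{equation}
Summed over $k$, the trace of a factor of $\sigma$ is
$(1-x)/(1-x+\epsilon)\ge1-2\epsilon$ for a strong window and
$1-x\ge1-\epsilon/(1-\eta_T)$ for a weak one. Summed over the records,
the trace of $\rho-\sigma$ is thus at most
$2N\epsilon/(1-\eta_T)=P/2$. The operators $\sigma$ must therefore
contribute at least $P/2$ to $P_1$.

Fix a record and a candidate $b$, and let $0\le E\le1$ be the
measurement operator (POVM element) that selects it. Write
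$b=\sqrt{t_b}\,a+\sqrt{1-t_b}\,v$, where $a$ is a normalized
combination of strong idlers and the mode $v$ is empty in $\sigma$.
Candidates with $t_b=0$ receive no photon from $\sigma$ and can be
ignored. The sum in Eq.~(\ref{dom}) is invariant under unitary mixing
of the strong modes, so $\rho\ge e^{\epsilon J}\sigma$, where $J$ now
adds a photon to $a$.

The mode $w=\sqrt{1-t_b}\,a-\sqrt{t_b}\,v$ is a combination of the
other output ports. We may regard all of these as attenuated by
$\eta$, since the other candidates are not measured. The attenuators
remove a mode $\ell=\sqrt{1-\eta}\,w+\text{vacuum}$. Set
$q=\eta(1-t_b)\le\eta$ and $t=1-q$, and define the normalized mode
\[
c=\frac{\sqrt{t_b}\,b+\sqrt{(1-\eta)(1-t_b)}\,\ell}{\sqrt t}
=\sqrt t\,a+\text{empty modes}.
\]
The operator $E$ commutes with $b$, $\ell$ and hence $c$. On the
states considered here $b$ acts as $\sqrt\theta\,c$, with
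$\theta=t_b/t\le1$. We introduce
\[
W=\Tr[E\sigma],\qquad
U=\Tr\big[E\,\ket1_c\bra1\,\sigma\big],\qquad
S=\Tr\big[E\,c^{\dagger2}c^2\,e^{\epsilon J}\sigma\big],
\]
and claim that for every integer $r\ge1$
\begin{equation}\label{key}
U\le\alpha\Tr\sigma+\beta S,\qquad
\alpha=\frac{2\eta^r}{1-\eta},\qquad
\beta=\frac12\Big(\frac4\epsilon\Big)^r .
\end{equation}

By linearity it suffices to prove this for
$\sigma=\ket\varphi\bra\varphi$. Consider the polynomial
\[
M(n)=\sum_{j=0}^r\binom rj(-t)^j\,
\frac{(n+2)(n+3)\cdots(n+j+1)}{(j+1)!},
\]
whose $j=0$ term is 1. It is a multiple of a Meixner
polynomial~\cite{koekoek}. Summing the binomial series term by term
gives
\[
\sum_{n\ge0}(n+1)M(n)z^n=\frac{(q-z)^r}{(1-z)^{r+2}} .
\]
On the circle $|z|=\sqrt q$ we have $|q-z|=\sqrt q\,|1-z|$, and the
mean of $|1-z|^{-2}$ is $1/t$. Cauchy's formula then yields
\begin{equation}\label{meixner}
(n+1)\,|M(n)|\,q^{n/2}\le q^{r/2}/t ,
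\end{equation}
the case $q=0$ following by continuity. With $\hat n=a^\dagger a$ we
have $a^{j+1}a^{\dagger j}=(\hat n+2)\cdots(\hat n+j+1)\,a$. Since $c$
acts as $\sqrt t\,a$, it follows that
\begin{equation}\label{identity}
{}_c\bra0M(\hat n)\,c\ket\varphi={}_c\langle1\ket\varphi
+\sum_{j=1}^r\binom rj\frac{(-\sqrt t)^j}{\sqrt{(j+1)!}}\;
{}_c\bra{j+1}a^{\dagger j}\ket\varphi .
\end{equation}
Both sides are vectors in the space of the modes other than $c$. If
$a$ holds $n$ photons, $c$ is empty with probability $q^n$. By
Eq.~(\ref{meixner}), the squared norm of the left-hand side is
therefore at most
\[
\sup_n\big[t(n+1)q^nM(n)^2\big]\,\|\varphi\|^2
\le\frac{q^r}{t}\|\varphi\|^2\le\frac\alpha2\|\varphi\|^2 .
\]
Keeping a single term of $S$ gives, for each $j\ge1$,
\[
S\ge\frac{\epsilon^j}{j!}\,j(j+1)\,
\big\|E^{1/2}\,{}_c\bra{j+1}a^{\dagger j}\ket\varphi\big\|^2 .
\]
After applying $E^{1/2}$, the sum in Eq.~(\ref{identity}) thus has
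norm at most
$\frac12\sqrt S\sum_j\binom rj\epsilon^{-j/2}\le\sqrt{\beta S/2}$. The
triangle inequality gives
$\sqrt U\le\sqrt{\alpha/2}\,\|\varphi\|+\sqrt{\beta S/2}$, which
implies Eq.~(\ref{key}).

Because $U\le W$ as well, we have
$U\le\alpha\Tr\sigma+\sqrt{\beta WS}$. For $n\ge2$ we have
$n^2\le2n(n-1)$, so by the Cauchy--Schwarz inequality these photon
numbers add at most $\sqrt{2WS}$ to $\Tr[E\,c^\dagger c\,\sigma]$. As
$\beta\ge2$, the contribution of $\sigma$ to $P_1$ through $b$ is at
most
\[
\Tr[E\,b^\dagger b\,\sigma]\le\theta\big(U+\sqrt{2WS}\big)
\le\alpha\Tr\sigma+2\sqrt{\beta W\,\theta^2S}.
\]
We now sum over the records and the candidates. The terms $W$ add up
to at most 1, and the terms $\theta^2S$ to at most the output moment
$\av{n(n-1)}$. Hence $P/2\le N\alpha+2\sqrt{\beta\av{n(n-1)}}$.
Choosing $r$ so that $N\alpha\le P/4$ gives
$\av{n(n-1)}\ge P^2/(64\beta)$. Either $\av n\le2$ or $g\ge1/2$, and
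in both cases
\begin{equation}\label{converse}
g\ge\frac{P^2}{128}\left[\frac{(1-\eta_T)P}{16N}\right]^r,\qquad
r=\left\lceil\frac{\ln\big(8N/[(1-\eta)P]\big)}{\ln(1/\eta)}\right\rceil .
\end{equation}
This holds for every $N$ and gives the right-hand inequality of
Eq.~(\ref{main}).

The smallest useful filter of the family has $m=2$, that is, four
photons and three detectors, with $z_l=1$ and $(-2\pm i\sqrt5)/3$. For
$\delta\le0.3$ the prefactors of the $d_l$ can be changed to
$\sqrt{\delta/6}$, $\sqrt\delta$ and $\sqrt\delta$. The detectors then
take fractions $\delta$ and $10\delta/3$ of the modes
$(A\mp B)/\sqrt2$, with no cross term, and $Z=(\eta\delta)^3/27$.
Equation~(\ref{gbound}) is unchanged and $C_2=450$. At $\nb=10^{-4}$
and low trigger efficiency the inputs have
$g\approx4\nb=4\cdot10^{-4}$, comparable to Ref.~\cite{yang}, while
the output has $g<5\cdot10^{-6}$.

Some imperfections are harmless. Equation~(\ref{gap}) is an operator
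identity, so the order of the cancellation is unaffected by unequal
losses or phase drifts in the inputs and combiners. Trigger dark
counts leave $h(n)/n$ nonincreasing. If a fraction $\xi$ of the
heralds is genuine, Eq.~(\ref{filter}) therefore holds with $\gamma$
replaced by $\xi\gamma$ and $\nb$ by $\nb/\xi$. If switching makes
$\gamma$ fall as $N^{-\kappa}$, then $P_1$ falls with it, but for
$2m\kappa<1$ Eq.~(\ref{pump}) still gives
$g=O(N^{-m(1-2m\kappa)})$. For $m=2$ this beats Eq.~(\ref{routing}) at
large $N$ whenever $\kappa<1/8$.

The gain is nevertheless one of scaling, and its constants are large.
With $m=2$, $\delta=0.3$ and $\gamma,\eta$ close to 1, the filter
succeeds about once in $10^3$ attempts. At equal $N$ and low trigger
efficiency, we estimate that it overtakes plain multiplexing only when
$450\nb^2\lesssim10^{-3}\nb$, that is, for $g$ of order $10^{-9}$.
Mode mismatch, errors in the circuit of Eq.~(\ref{circuit}) and dark
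counts in its detectors would restore lower-order terms, which we have
not analyzed. Finally, Eq.~(\ref{converse}) does not cover sources
with further squeezers, or those in which the selected outputs
interfere again.

In this letter we have shown that the linear relation between rate and
multi-photon noise, found in the HSPS of Ref.~\cite{alibart} and in
its multiplexed successors, is not imposed by linear optics or by
inefficient detection. Interfering $2m$ heralded photons makes
$g^{(2)}(0)$ of order $m$ in the pump power while keeping $P_1$
arbitrarily close to the collection efficiency. The number of pump
windows needed to reach a given $g$ drops from order $1/g$ to
$\exp[\Theta(\sqrt{\ln(1/g)})]$, which is optimal for single-pass
sources up to the constant in the exponent. Filters with a higher
success probability would be needed to bring this advantage within
reach of guided-wave circuits.

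\begin{thebibliography}{99}

\bibitem{lutk} N. L\"utkenhaus, Phys. Rev. A \textbf{61}, 052304
(2000).

\bibitem{psi} S. Bartolucci, P. Birchall, J. Bulmer, S. Gartenstein,
M. Pant, T. Rudolph, C. Sparrow, and A. Veitia, arXiv:2610.26603
(2026).

\bibitem{hong} C. K. Hong and L. Mandel, Phys. Rev. Lett. \textbf{56},
58 (1986).

\bibitem{alibart} O. Alibart, D. B. Ostrowsky, P. Baldi, and
S. Tanzilli, Opt. Lett. \textbf{30}, 1539 (2005).

\bibitem{migdall} A. L. Migdall, D. Branning, and S. Castelletto,
Phys. Rev. A \textbf{66}, 053805 (2002).

\bibitem{pittman} T. B. Pittman, B. C. Jacobs, and J. D. Franson,
Phys. Rev. A \textbf{66}, 042303 (2002).

\bibitem{review} E. Meyer-Scott, C. Silberhorn, and A. Migdall, Rev.
Sci. Instrum. \textbf{91}, 041101 (2020).

\bibitem{kaneda} F. Kaneda and P. G. Kwiat, Sci. Adv. \textbf{5},
eaaw8586 (2019).

\bibitem{yang} J. Yang \emph{et al.}, arXiv:2612.38320 (2026).

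\bibitem{christ} A. Christ and C. Silberhorn, Phys. Rev. A
\textbf{85}, 023829 (2012).

\bibitem{lamberty} N. Lamberty, D. V. Reddy, A. Barua, M. J. Stevens,
and T. J. Bartley, arXiv:2611.34135 (2026).

\bibitem{tang} J. Tang \emph{et al.}, Phys. Rev. Applied \textbf{15},
064020 (2021).

\bibitem{pegg} D. T. Pegg, L. S. Phillips, and S. M. Barnett, Phys.
Rev. Lett. \textbf{81}, 1604 (1998).

\bibitem{sanaka} K. Sanaka, K. J. Resch, and A. Zeilinger, Phys. Rev.
Lett. \textbf{96}, 083601 (2006).

\bibitem{berry04} D. W. Berry, S. Scheel, B. C. Sanders, and
P. L. Knight, Phys. Rev. A \textbf{69}, 031806 (2004).

\bibitem{berry10} D. W. Berry and A. I. Lvovsky, Phys. Rev. Lett.
\textbf{105}, 203601 (2010).

\bibitem{marshall} J. Marshall, Phys. Rev. Lett. \textbf{129}, 213601
(2022).

\bibitem{saied} J. Saied, J. Marshall, N. Anand, and E. G. Rieffel,
arXiv:2404.14217 (2024).

\bibitem{somhorst} F. H. B. Somhorst \emph{et al.}, arXiv:2404.14262
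(2024); arXiv:2601.05947 (2026).

\bibitem{kok} P. Kok, H. Lee, and J. P. Dowling, Phys. Rev. A
\textbf{65}, 052104 (2002).

\bibitem{fiurasek} J. Fiur\'a\v{s}ek, Phys. Rev. A \textbf{65}, 053818
(2002).

\bibitem{reck} M. Reck, A. Zeilinger, H. J. Bernstein, and P. Bertani,
Phys. Rev. Lett. \textbf{73}, 58 (1994).

\bibitem{koekoek} R. Koekoek, P. A. Lesky, and R. F. Swarttouw,
\emph{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}
(Springer, 2010), Sec.~9.10.

\end{thebibliography}
\end{document}
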